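# Thin-layer quantization on surfaces in 3D contact sub-Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a compact surface in a 3-dimensional contact sub-Riemannian manifold. We derive the Schrödinger evolution on $S$ from the ambient one, by keeping the particle within distance $\varepsilon$ of $S$ and letting $\varepsilon\to0$. For Neumann walls, and for every $S$, the limit is generated by the Friedrichs extension of the Laplacian of the characteristic foliation, and the leaves do not communicate. For Dirichlet walls a geometric potential appears, which reverses the sign of the inverse square singularity at characteristic points. We determine the resulting dynamics when these points are saddles, or nodes with eigenvalue ratio larger than $\sqrt2$. If such a node is present, there is no limit. The evolution follows an explicit family of self-adjoint extensions, whose parameter at each node is periodic in $\log\varepsilon$. These extensions couple a continuum of leaves through an imaginary power of the Laplacian on the space of leaves.

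## 1 Introduction

Let $(M,D,g)$ be a coorientable 3-dimensional contact sub-Riemannian manifold, with normalized contact form $\omega$, Reeb field $X_0$, Popp volume $\mathcal P$, distance $d$ and sub-Laplacian $\Delta=\operatorname{div}_{\mathcal P}\nabla$ (see [2]). Let $S\subset M$ be a smooth, compact, orientable embedded surface without boundary. We write $C(S)$ for the set of points where $D$ is tangent to $S$, and $S^*=S\setminus C(S)$. The leaves of the *characteristic foliation* are the integral curves of the unit vector field $\widehat X$ that spans $D\cap TS$ on $S^*$.

Contracting $\mathcal P$ with the horizontal unit normal $N$ gives a measure $\mu$ on $S^*$, and hence the operator
$$\Delta_S=\widehat X^2+b\widehat X,\qquad b=\operatorname{div}_\mu\widehat X,$$
introduced in [5, 7]. On a leaf with arc length $s$, the operator $-\Delta_S$ is unitarily equivalent to
$$-\partial_s^2+V,\qquad V=\tfrac12\widehat Xb+\tfrac14b^2. \tag{1}$$
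Adami, Boscain, Prandi and Tessarolo [1] take $-\Delta_S$ as the Hamiltonian of a particle constrained on the foliation. They decide when (1) is essentially self-adjoint and classify the extensions that keep the leaves apart. The extensions that couple leaves are left open.

Two questions arise. Which Hamiltonian does a particle obey when it is actually pressed onto $S$? And which boundary conditions does the constraint select at characteristic points? In this paper we address both by the thin-layer procedure of Jensen, Koppe and da Costa [16, 10].

Let $\Omega_\varepsilon=\{d(\cdot,S)<\varepsilon\}$. In $L^2(\Omega_\varepsilon,\mathcal P)$ we consider
$$H^N_\varepsilon=-\Delta^{\rm Neu},\qquad H^D_\varepsilon=-\Delta^{\rm Dir}-\frac{\pi^2}{4\varepsilon^2}.$$
The two realizations are defined by the form $\int|\nabla\psi|^2\,\mathcal P$, on its maximal domain and on the closure of $\mathcal C_0^\infty(\Omega_\varepsilon)$ respectively.

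To compare them with operators on $S$, let $r\mapsto E(r,q)$ be the unit speed geodesic normal to $S$ at $q\in S^*$. Let $\mathcal U\subset\mathbb R\times S^*$ be the largest open set on which $E$ is a local diffeomorphism and this geodesic is the only shortest path from $S$ to $E(r,q)$. On $\mathcal U$ we write $\mathcal P=\theta\,dr\,d\mu$. The sets $S_\varepsilon=\{q:[-\varepsilon,\varepsilon]\times\{q\}\subset\mathcal U\}$ increase to $S^*$ as $\varepsilon\to0$. For $f\in L^2(S,\mu)$ put
$$J_\varepsilon f(E(r,q))=(\varepsilon\theta)^{-1/2}\varphi(r/\varepsilon)f(q),\qquad |r|<\varepsilon,\ q\in S_\varepsilon,$$
and $J_\varepsilon f=0$ elsewhere. Here $\varphi=2^{-1/2}$ for Neumann walls and $\varphi(n)=\cos(\pi n/2)$ for Dirichlet walls. Then $\|J_\varepsilon f\|\uparrow\|f\|$. We write $\psi_\varepsilon\to f$ if $\|\psi_\varepsilon-J_\varepsilon f\|\to0$.

Away from $C(S)$, Dirichlet walls lead to the operator
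$$L=-\Delta_S+W,\qquad W=-2V-\frac{\mathsf H^2}4-\frac{\kappa+\mathsf{Tor}}2 \tag{2}$$
(see Proposition 5). Here $\mathsf H$ is the horizontal mean curvature of $S$, $\kappa$ is the curvature invariant of $M$ from [2], and $\mathsf{Tor}=\frac12(\mathcal L_{X_0}g)(N,\widehat X)$. The last two are bounded. Notice the term $-2V$: it replaces the potential $V$ in (1) by $-V$.

We first describe the effect of this change on a model surface.

### 1.1 Example: the hyperbolic paraboloid

In the Heisenberg group, with frame $\partial_x-\frac y2\partial_z$, $\partial_y+\frac x2\partial_z$, take the surface $z=axy$ with $0<a<1/2$. The origin is a node with eigenvalue ratio $k=(1+2a)/(1-2a)$. The leaves in $\{x>0\}$ are the level sets of $\zeta=(\frac12-a)y/x^k$. On the $x$ axis the potential $V=(k^2-1)/(4x^2)$ is repulsive, and for $k\ge2$ it keeps the particle away from the origin [1].

The reversed potential exceeds the Hardy threshold when $k>\sqrt2$. In that case set
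$$\nu=\tfrac12\sqrt{k^2-2},\qquad\beta=\frac\nu k,\qquad\gamma^2=\int_{-1}^1n^2\cos^2\frac{\pi n}2\,dn=\frac13-\frac2{\pi^2}. \tag{3}$$
The zero-energy solutions $x^{1/2\pm i\nu}$ oscillate, and the particle falls towards the origin.

A formal computation shows what stops it. On the parallel surface at distance $r$, the characteristic direction is close to $\partial_x\pm rx^{-k-1}\partial_\zeta$. Averaging across the layer, a wave with frequency $\eta$ in $\zeta$ sees the operator
$$-\partial_x^2-\frac{k^2-1}{4x^2}+\frac{\gamma^2\varepsilon^2\eta^2}{x^{2k+2}}.$$
It is reflected at $x\sim(\varepsilon|\eta|)^{1/k}$, before it reaches the region $x\lesssim\varepsilon$ where normal coordinates break down. The reflection produces a phase $(\varepsilon|\eta|)^{2i\beta}$.

This barrier is absent at $\eta=0$, and the computation fails near the $y$ axis. The main difficulty in the proof is to show that no probability reaches the origin by these routes.

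### 1.2 The general case

The first result needs no assumption on $C(S)$.

**Theorem 1.** *Let $L_F$ be the Friedrichs extension of $-\Delta_S$ on $\mathcal C^\infty_0(S^*)$. For all $f\in L^2(S,\mu)$ and $t_0>0$,*
$$\lim_{\varepsilon\to0}\ \sup_{|t|\le t_0}\big\|e^{-itH^N_\varepsilon}J_\varepsilon f-J_\varepsilon e^{-itL_F}f\big\|=0.$$
*The group $e^{-itL_F}$ commutes with the indicator function of every measurable union of leaves.*

For Dirichlet walls the answer depends on the invariant of [4],
$$\widehat K_p=-1+\frac{\det DX(p)}{(\operatorname{tr}DX(p))^2},\qquad p\in C(S),$$
where $X$ is a characteristic vector field. The point $p$ is a saddle if $\widehat K_p<-1$. At a node with eigenvalue ratio $k>1$ one has $\widehat K_p=-1+k/(k+1)^2$. We call the node *supercritical* if $k>\sqrt2$, that is, if
$$-1<\widehat K_p<3\sqrt2-5\approx-0.757.$$
For comparison, nodes occupy the range $(-1,-3/4]$. Our assumption is the following.

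**(H)** Every characteristic point is a saddle or a supercritical node.

Near a supercritical node $p$, all leaves but two arrive along the eigendirection of the smaller eigenvalue. They form two *fans*, one on each side. Each fan is parametrized by $\zeta\in\mathbb R$, and this parameter is intrinsic up to sign and translation: $|d\zeta|=\lim_{s\to0}s^{-k-1}|\omega|$, where $s$ is the arc length from $p$.

Let $D_{\max}=\{f\in L^2(S,\mu):Lf\in L^2(S,\mu)\}$, with $L$ acting on distributions on $S^*$. We will see that, on each fan, $f\in D_{\max}$ has tempered *boundary data* $A_\pm$, defined for almost every $\zeta$ by
$$s^{k/2}f=A_+(\zeta)s^{i\nu}+A_-(\zeta)s^{-i\nu}+o(1),\qquad s\to0. \tag{4}$$
Given a number $\vartheta_p$ of modulus one for each node, let $L_\vartheta$ be the restriction of $L$ to those $f\in D_{\max}$ such that, on both fans of each node $p$,
$$\widehat A_-(\eta)=\vartheta_p\,|\eta|^{2i\beta}\,\widehat A_+(\eta)\qquad\text{on }\mathbb R\setminus\{0\}. \tag{5}$$
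Here $\widehat A(\eta)=\int e^{-i\eta\zeta}A\,d\zeta$, and $k,\nu,\beta$ depend on $p$ as in (3). Our main result is the following.

**Theorem 2.** *Assume (H). Then every $L_\vartheta$ is self-adjoint. Set*
$$\vartheta_p(\varepsilon)=\frac{\Gamma(-i\beta)}{\Gamma(i\beta)}\Big(\frac{\gamma\varepsilon}{2k}\Big)^{2i\beta}.$$
*For all $f\in L^2(S,\mu)$ and $t_0>0$,*
$$\lim_{\varepsilon\to0}\ \sup_{|t|\le t_0}\big\|e^{-itH^D_\varepsilon}J_\varepsilon f-J_\varepsilon e^{-itL_{\vartheta(\varepsilon)}}f\big\|=0.$$
*If there are no nodes, then $L$ is essentially self-adjoint on $\mathcal C^\infty_0(S^*)$ and $L_{\vartheta(\varepsilon)}$ is its closure.*

**Corollary 3.**

1. *Assume (H). If the indicator function of a measurable union of leaves $U$ commutes with the group $e^{-itL_\vartheta}$, then $U$ contains almost all or almost none of the leaves of each fan.*
2. *If $S$ has a supercritical node, then, whatever its other characteristic points, there is a time $t$ for which $J_\varepsilon^*e^{-itH^D_\varepsilon}J_\varepsilon$ has no weak limit as $\varepsilon\to0$.*

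**Remark 4.** No hypothesis is made on the global dynamics of the foliation. Condition (H) is $C^2$-open and $C^1$-dense. To see the density, start from a surface with non-degenerate characteristic points. In Darboux coordinates at a node or a focus it is the graph of a quadratic form $q_0$ plus higher order terms, and $\widehat K_p=\det\operatorname{Hess}q_0-3/4$. Join $q_0$ to $q_1=xy/4$ by forms $q_\lambda$ with $\det\operatorname{Hess}q_\lambda>-1/4$. Add $q_\lambda-q_0$ to the graph, where $\lambda$ is a slowly varying function of $\log(x^2+y^2)$, equal to $1$ near the origin and to $0$ outside a small disc. This $C^1$-small change creates no characteristic points.

### 1.3 Further remarks

**Thin layers and thin graphs.** For smooth Euclidean hypersurfaces both limits are well understood, see [20, 17]. Characteristic points play the role of the vertices in the theory of thin graphs [18, 15]. There, Neumann walls give Kirchhoff conditions, while Dirichlet walls generically decouple the edges. In our setting the opposite happens.

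**Limit cycles.** Periodicity in the logarithm of a cutoff is a known feature of the regularized inverse square potential [8, 12]. Such a potential also governs the bound states of conical layers [11]. In Theorem 2 the surface is smooth, and the contact structure produces both the potential and its regularization. The regularization depends on the frequency, which is why the leaves are coupled.

**Tubes.** The second derivative of $\theta$, which enters (2), is the third Steiner coefficient of Barilari and Bossio [6]. In the Heisenberg group, Barilari, Bellini and Rossi [3] study $E$ near characteristic points by a blow-up like the one in Lemma 6. These works concern volumes. We know of no earlier thin-layer limit for the sub-Laplacian around a surface.

**What is not covered.** For Dirichlet walls we do not determine the boundary conditions at foci, at nodes with $k\le\sqrt2$, or at degenerate points. At a focus we expect the reflection to take place at distance of order $\varepsilon$, and so to depend on the full three-dimensional shape of the layer.

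### 1.4 Structure of the paper

Section 2 describes the sub-Laplacian in normal coordinates. Section 3 constructs the boundary data and proves that $L_\vartheta$ is symmetric. Section 4 builds approximate solutions in the layer and proves the results stated above. Appendix A contains the conservation law that excludes a loss of probability at nodes.

## 2 The geometric structure

Fix an area form $dA$ on $S$ and define the characteristic vector field $X$ by $\iota_XdA=\omega|_S$. It vanishes exactly on $C(S)$, where $\operatorname{div}X\neq0$. Since $\iota_{\widehat X}\mu=\pm\omega|_S$, we have $\mu=|X|\,|dA|$.

### 2.1 Normal coordinates

The set $\mathcal U$ contains $\{0\}\times S^*$ (see [14]). Indeed, $dE$ is invertible there, and the Gauss lemma gives $\nabla r=\partial_r$ and $|\nabla r|=1$. A short horizontal curve from $S$ to $E(r,q)$ stays in the coordinate patch, so its length is at least $|r|$, with equality only for the normal geodesic. This argument is uniform for $q$ in a compact set and for smooth compact families of structures.

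On $\mathcal U$ let $N=\partial_r$, and let $Y$ be the horizontal unit field orthogonal to $N$ with $\omega([N,Y])=1$. Then $Yr=0$, and we orient $\widehat X$ as $Y|_S$. The function $\mathsf H=\operatorname{div}_{\mathcal P}N=\partial_r\log\theta$ extends the mean curvature, and $b=\operatorname{div}_{\mathcal P}Y$ extends $\operatorname{div}_\mu\widehat X$.

**Proposition 5.** *On $\mathcal U$ one has $-\theta^{1/2}\Delta\theta^{-1/2}=-\partial_r^2+L(r)$, where*
$$L(r)=-\theta^{1/2}(Y^2+bY)\theta^{-1/2}+\frac{\partial_r^2(\theta^{1/2})}{\theta^{1/2}},\qquad L(0)=L. \tag{6}$$
*In particular, $H^D_\varepsilon J_\varepsilon f\to Lf$ for all $f\in\mathcal C_0^\infty(S^*)$.*

*Proof.* The expression of $L(r)$ follows from $\Delta=N^2+\mathsf HN+Y^2+bY$. Its last term equals $\frac12N\mathsf H+\frac14\mathsf H^2$.

The Reeb flow preserves $D$, so computing divergences in the frame $(N,Y,X_0)$ gives $[N,Y]=X_0+bN-\mathsf HY$. Applying this identity to $r$, we get $X_0r=-b$. Let $c_1=g([X_0,N],Y)$ and $c_2=g([X_0,Y],N)$. Then $c_2=[X_0,Y]r=Yb$ and $\mathsf{Tor}=-\frac12(c_1+c_2)$. In this frame the definition of $\kappa$ reads
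$$\kappa=-N\mathsf H-Yb-\mathsf H^2-b^2+\tfrac12(c_1-c_2).$$
Hence $N\mathsf H=-\mathsf H^2-2Yb-b^2-\kappa-\mathsf{Tor}$, which gives (2). The last claim follows from $-\varphi''=\pi^2\varphi/4$. ∎

### 2.2 Local structure near characteristic points

Let $p\in C(S)$ be non-degenerate, that is, $\widehat K_p\ne-1$. Let $(x,y)$ be coordinates on $S$ centred at $p$. We regard them as functions on $\mathcal U$ independent of $r$, and put
$$w=y/x,\qquad u=r/x.$$

**Lemma 6.** *There is $c_0>0$ such that the set $\{0<x\le c_0,\ |w|\le3,\ |u|\le c_0\}$ lies in $\mathcal U$. On this set $\theta$, $Yx$, $Yy$ and $xb$ are smooth functions of $(x,w,u)$ up to $x=0$. Hence $x\mathsf H$ and $x^2W$ are smooth in $(x,w)$ on $S$. If the $x$ axis is an eigendirection of $DX(p)$, then $x\mathsf H$ vanishes at $x=w=0$.*

*Proof.* Complete $(x,y)$ to coordinates $(x,y,z)$ of $M$ with $S=\{z=0\}$, and let $\delta_h(x,y,z)=(hx,hy,h^2z)$. Let $X_1,X_2$ be an orthonormal frame of $D$. Since $X_iz(p)=0$, the fields $X_i^h=h\,\delta_h^*X_i$ depend smoothly on $h$ up to $h=0$.

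The fields $X_i^0$ have constant $\partial_x,\partial_y$ components, and their $\partial_z$ components are linear in $(x,y)$. Their bracket is a non-zero constant multiple of $\partial_z$, so they define a contact structure. The characteristic field of $\{z=0\}$ for this structure is proportional to the linearization of $X$, and therefore vanishes only at the origin.

Thus the points $(1,w,0)$, $|w|\le3$, are non-characteristic for all small $h\geq0$. Around them the normal coordinates exist up to a uniform distance and depend smoothly on $h$. By scaling, the values of $\theta,Yx,Yy,xb$ at $(r,x,y)$ are the values of $\theta,Yx,Yy,b$ at $(u,1,w)$ for the structure with $h=x$. This proves the smoothness statements.

For $h=0$ write $N=\cos\alpha\,X_1^0+\sin\alpha\,X_2^0$. The fields $X_i^0$ are divergence free, so $\mathsf H=\pm Y\alpha$. On $S$ the angle $\alpha$ is constant along rays, and a ray in an eigendirection is a leaf. Hence $\mathsf H=0$ on that ray. ∎

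Now let $p$ be a node with $k>1$. Multiply $X$ by a constant so that its eigenvalues are $1$ and $k$. By the smooth Poincaré–Dulac normal form (the Sternberg–Chen theorem [9]), there are coordinates in which
$$X=x\partial_x+(ky+cx^k)\partial_y,$$
with $c=0$ unless $k$ is an integer. Write $\omega|_S=\pm a\,\iota_X(dx\wedge dy)$ with $a>0$. After rescaling $x$ and $y$, we have $|\partial_x|=a=1$ at $p$.

The two fans are $\{\pm x>0\}$. They are treated in the same way, so we take $x>0$. In the coordinates $x$ and $\zeta=y/x^k-c\log x$ one has
$$X=x\partial_x,\qquad\omega|_S=\pm ax^{k+1}d\zeta,\qquad\mu=a|X|x^k\,dx\,d\zeta. \tag{7}$$
Along each leaf $s/x\to1$, so $\zeta$ is the parameter described in Section 1.2.

## 3 The effective operator on leaves

If $f\in D_{\max}$, then Fubini's theorem and one-dimensional regularity in flow boxes show that $f$ is $H^2_{\rm loc}$ on almost every leaf, and that $\widehat Xf\in L^2_{\rm loc}(S^*)$. So $D_{\max}$ is stable under multiplication by smooth functions that are locally constant near $C(S)$.

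### 3.1 Local expression of $L$

Fix a fan of a supercritical node, and set
$$\nu_1=\tfrac12\sqrt{2-k^{-2}}\in(\tfrac12,1),\qquad m=\frac{\nu_1}{k-1}<\frac32.$$
The last inequality reads $2-k^{-2}<9(k-1)^2$. It holds at $k=\sqrt2$, and the right-hand side grows faster.

**Lemma 7.** *The substitution $F=(ax^{k+1}/|X|)^{1/2}f$ turns $L$ into $|X|^{-2}(-X^2+Q)$, and $|f|^2\mu$ into $|X|^2|F|^2\,\frac{dx}x\,d\zeta$. Moreover:*

- *on $|y|\le3x$, the function $Q$ is smooth in $(x,y/x)$, with value $-\nu^2$ at $(0,0)$;*
- *on each cone $x\le\pm3y$, it is smooth in $(y,x/y)$, with value $k^2\nu_1^2$ at $(0,0)$.*

*Proof.* Let $\lambda=X\log|X|$. By (7) we have $|X|b=k+1+X\log a$, for the orientation given by $X$, and
$$Q=\tfrac12X\Lambda+\tfrac14\Lambda^2+|X|^2W,\qquad\Lambda=k+1+X\log a-\lambda.$$
Smoothness follows from Lemma 6, applied also with $x$ and $\pm y$ exchanged. In these charts $X$ is smooth and vanishes at $(0,0)$, where also $|X|\mathsf H=0$. By (2), the value of $Q$ there is
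$$\tfrac14(k+1-\lambda)^2+(k+1)\lambda-\tfrac12(k+1)^2.$$
It remains to insert $\lambda=1$ in the first case and $\lambda=k$ in the second. ∎

### 3.2 Boundary data

Leaves with large $|\zeta|$ follow the $y$ axis and turn very close to the node. This forces an approximate relation between $A_+$ and $A_-$. We write $\langle\zeta\rangle=(1+\zeta^2)^{1/2}$.

**Proposition 8.** *Every $f\in D_{\max}$ has boundary data as in (4), and*
$$\langle\zeta\rangle^{-m}A_\pm\in L^2(\mathbb R),\qquad\langle\zeta\rangle^m\big(A_--e^{i\Phi}A_+\big)\in L^2(\mathbb R).$$
*Here $\Phi$ is a smooth real function, independent of $f$, such that $\zeta\Phi'+\frac{2\nu}{k-1}$ tends to zero as $|\zeta|\to\infty$, together with all its $\zeta\partial_\zeta$-derivatives.*

*Proof.* We may assume that $f$ is supported near $p$. On each leaf let $\tau=\log x+\text{const}$, so that $X=\partial_\tau$, and put
$$\mathcal N(\zeta)^2=\int|X|^{-2}\,|{-F''}+QF|^2\,d\tau.$$
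Then $\mathcal N\in L^2(\mathbb R)$. The functions $Q+\nu^2$ and $|X|$ decay exponentially as $\tau\to-\infty$. Variation of constants therefore gives $F=A_+x^{i\nu}+A_-x^{-i\nu}+o(1)$, together with the differentiated expansion. This proves (4). Since $F$ vanishes for large $\tau$, it also gives $|A_\pm|\le C\mathcal N$ for bounded $\zeta$.

*Step 1: rescaling.* For large $\pm\zeta$, define a small $\varrho>0$ by $\zeta+c\log\varrho=\pm\varrho^{1-k}$. Then $\varrho^{-\nu_1}\sim|\zeta|^m$, and the leaf is
$$x=\varrho e^\tau,\qquad y=\varrho e^{k\tau}(\pm1+c\varrho^{k-1}\tau).$$
We only need $\tau\le\tau_*$, where $\varrho e^{k\tau_*}$ is a small constant and $F$ vanishes near $\tau_*$.

Let $R(\tau)=e^{\tau/4}$ for $\tau\le0$ and $R(\tau)=e^{k\tau}$ for $\tau\ge0$. Expand $Q$ in $\varrho$, using the first chart of Lemma 7 for $\tau\le0$ and the second for $\tau\ge0$. Since $c\neq0$ only for integer $k\ge2$, we obtain
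$$Q=Q_0(\tau)+\varrho Q_1(\tau)+O(\varrho^2R^2),\qquad Q_1=O(R),\qquad|X|=O(\varrho R).$$
The functions $Q_0,Q_1$ depend on $\zeta$ only through its sign. Moreover, $Q_0$ converges exponentially to $-\nu^2$ at $-\infty$ and to $k^2\nu_1^2$ at $+\infty$.

Consequently, $\int_{-\infty}^0|Q+\nu^2|$ and $\int_0^{\tau_*}|Q-k^2\nu_1^2|$ are bounded uniformly in $\zeta$. Integrating backwards from $\tau_*$ and using Gronwall's lemma, we get
$$|F|+|F'|\le C\mathcal N\varrho^{-\nu_1}\Xi,\qquad\Xi(\tau)=\min(1,e^{-k\nu_1\tau}). \tag{8}$$
In particular $|A_\pm|\le C\langle\zeta\rangle^m\mathcal N$.

*Step 2: a test solution.* Let $U_0$ and $U_*$ be real solutions of $U''=Q_0U$, asymptotic to $e^{-k\nu_1\tau}$ and $e^{k\nu_1\tau}$ at $+\infty$. Set
$$U_1=-\frac1{2k\nu_1}\Big(U_0\int_0^\tau Q_1U_0U_*+U_*\int_\tau^\infty Q_1U_0^2\Big).$$
The second integral converges because $\nu_1>1/2$. We have $-U_1''+Q_0U_1=-Q_1U_0$ and $U_1=O((1+R)\Xi)$. Thus, for $\tau\le\tau_*$, the function $U=U_0+\varrho U_1$ satisfies
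$$U=O(\Xi),\qquad-U''+QU=O\big(\varrho^2R(1+R)\Xi\big).$$
At $-\infty$ it is asymptotic to $\alpha e^{i\nu\tau}+\bar\alpha e^{-i\nu\tau}$, where $\alpha=\alpha_0+\varrho\alpha_1$ and $\alpha_0\ne0$.

Since $\nu_1<1$, the integral $I=\int_{-\infty}^{\tau_*}R(1+R)\Xi^2$ is $O(\varrho^{2\nu_1-2})$. Integrate the derivative of $FU'-F'U$ along the leaf. By (8) and the Cauchy–Schwarz inequality,
$$2\nu\,\big|\alpha\varrho^{-i\nu}A_--\bar\alpha\varrho^{i\nu}A_+\big|\le C\mathcal N\big(\varrho^{2-\nu_1}I+\varrho I^{1/2}\big)\le C\mathcal N\varrho^{\nu_1}.$$
This is the second claim, with $\Phi=2\nu\log\varrho-2\arg(\alpha_0+\varrho\alpha_1)$ for large $|\zeta|$. ∎

### 3.3 Symmetry of $L_\vartheta$

**Proposition 9.** *Assume (H), and let $f,h\in D_{\max}$. Then*
$$\langle Lf,h\rangle-\langle f,Lh\rangle=2i\sum_{\rm fans}\nu\int_{\mathbb R}\Big(A_+^f\overline{A_+^h}-A_-^f\overline{A_-^h}\Big)d\zeta. \tag{9}$$
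*Without (H), the formula holds for functions supported near a supercritical node.*

*Proof.* By polarization we take $h=f$. Let $\sum\chi_j^2=1$, with $\chi_j$ real, smooth and locally constant near $C(S)$. Then $\operatorname{Im}\langle Lf,f\rangle=\sum_j\operatorname{Im}\langle L\chi_jf,\chi_jf\rangle$. So we may assume that $f$ is supported in a flow box, near a saddle, or near a node. Since $\bar fLf$ is integrable, we can integrate first along the leaves.

In the first two cases almost every local leaf enters and leaves the support of $f$ in finite time, the exceptions being the separatrices. Such a leaf contributes zero. On a leaf of a fan,
$$\operatorname{Im}\int\bar F(-F''+QF)\,d\tau=\lim_{\tau\to-\infty}\operatorname{Im}(\bar FF')=\nu\big(|A_+|^2-|A_-|^2\big).\qquad∎$$

For $A_\pm\in L^2$, Plancherel's theorem and (5) would make the right-hand side of (9) vanish. In general the data grow, and we need Theorem 13 of the Appendix.

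**Corollary 10.** *Under (H), the operator $L_\vartheta$ is symmetric.*

*Proof.* On each fan apply Theorem 13 to $A=A_+$ and $B=\bar\vartheta_pA_-$, with
$$\sigma=\frac{2\nu}k<\sigma'=\frac{2\nu}{k-1}.$$
Its hypotheses are (5) and Proposition 8. By (9), $\langle Lf,f\rangle$ is real on the domain of $L_\vartheta$. ∎

## 4 The thin-layer limit

We use the Trotter–Kurtz theorem [13, Chapter 1, Theorem 6.1] in the following form.

**Theorem 11.** *Let $H_\varepsilon$ be self-adjoint in $L^2(\Omega_\varepsilon)$, with $\varepsilon\to0$ along a sequence, and let $H$ be self-adjoint in $L^2(S,\mu)$. Suppose that for each $f$ in a core of $H$ there are $\psi_\varepsilon$ in the domain of $H_\varepsilon$ with $\psi_\varepsilon\to f$ and $H_\varepsilon\psi_\varepsilon\to Hf$. Then $e^{-itH_\varepsilon}J_\varepsilon f\to e^{-itH}f$ for every $f$, locally uniformly in $t$.*

### 4.1 Neumann walls

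*Proof of Theorem 1.* We first show that the form domain of $L_F$ is
$$\mathcal W=\{f\in L^2(S,\mu):\widehat Xf\in L^2(S,\mu)\}.$$
Near each characteristic point some component of $X$ has non-zero differential. Hence the area of $\{|X|<\delta\}$ is $O(\delta)$. Let $\chi_\delta$ be $0$ where $|X|\le\delta^2$, $1$ where $|X|\ge\delta$, and affine in $\log|X|$ in between. Since $|X|$ is Lipschitz,
$$\int|\widehat X\chi_\delta|^2\,d\mu\le\frac C{\log^2\delta}\int_{|X|\ge\delta^2}\frac{|dA|}{|X|}\le\frac C{|\log\delta|}.$$
So $\chi_\delta f\to f$ in $\mathcal W$ if $f$ is bounded. Together with truncation and mollification in flow boxes, this shows that $\mathcal C_0^\infty(S^*)$ is dense in $\mathcal W$. The indicator function of a union of leaves preserves $\mathcal W$ and commutes with $\widehat X$, so it commutes with $L_F$.

Given $v\in L^2(S,\mu)$, let $\psi_\varepsilon=(H^N_\varepsilon+1)^{-1}J_\varepsilon v$. Then
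$$\|\psi_\varepsilon\|^2+\|\nabla\psi_\varepsilon\|^2=\langle J_\varepsilon v,\psi_\varepsilon\rangle\le\|v\|^2. \tag{10}$$
Put $\phi_\varepsilon(n,q)=(2\varepsilon)^{1/2}\psi_\varepsilon(E(\varepsilon n,q))$. Over compact subsets of $S^*$, the functions $\phi_\varepsilon$, $Y\phi_\varepsilon$ and $\varepsilon^{-1}\partial_n\phi_\varepsilon$ are bounded in $L^2$. Along a subsequence, $\phi_\varepsilon\rightharpoonup f(q)$ and $Y\phi_\varepsilon\rightharpoonup\widehat Xf$ locally, with $f\in\mathcal W$. In particular $J_\varepsilon^*\psi_\varepsilon\rightharpoonup f$.

Test the equation with $(2\varepsilon)^{-1/2}h(q)$, where $h\in\mathcal C_0^\infty(S^*)$. In the limit, $\langle\widehat Xf,\widehat Xh\rangle+\langle f,h\rangle=\langle v,h\rangle$. Hence $f=(L_F+1)^{-1}v$, independently of the subsequence. The left-hand side of (10) then converges to $\|f\|^2+\|\widehat Xf\|^2$. Lower semicontinuity of both terms gives $\|\psi_\varepsilon\|\to\|f\|$. Thus $\psi_\varepsilon\to f$ and $H_\varepsilon^N\psi_\varepsilon\to v-f=L_Ff$, and Theorem 11 applies. ∎

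### 4.2 Dirichlet walls: reflection at a node

The next statement is local and does not use (H).

**Proposition 12.** *Fix a fan of a supercritical node $p$. Let $\varepsilon\to0$ along a sequence for which $\varepsilon^{i\beta}$ converges, and let $\vartheta_p=\lim\vartheta_p(\varepsilon)$. Let $\widehat A_\pm\in\mathcal C^\infty_0(\mathbb R\setminus\{0\})$ satisfy (5).*

*Then there is $f\in D_{\max}$, vanishing outside this fan and away from $p$, with boundary data $A_\pm$. Moreover, there are $\psi_\varepsilon$ in the domain of $H^D_\varepsilon$ with $\psi_\varepsilon\to f$ and $H^D_\varepsilon\psi_\varepsilon\to Lf$.*

*Proof.* *Step 1: the operator.* We use the coordinates $(x,\zeta,n)$, with $n=r/\varepsilon\in[-1,1]$. Put
$$Z=\varepsilon x^{-k},\qquad G=r\partial_y=nZ\partial_\zeta,\qquad T=-\partial_n^2-\pi^2/4.$$
The fields $X$ and $G$ send smooth functions of $(x,w,u)$ to smooth functions vanishing at the origin, and $[X,G]=-kG$.

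Since $Y$ is parallel to $X$ at $u=0$, Lemma 6 gives $xY=\alpha_1X+\alpha_2G$, with $\alpha_i$ smooth in $(x,w,u)$. Changing the sign of $Y$ if needed, we have $\alpha_1(0)=1$. At $r=0$ we have $|\omega(\partial_rY)|=1$ and $|\omega(\partial_y)|=ax$, so $\alpha_2(0)=\pm1$. The values of $xb$ and $x^2W$ at the origin are $k+1$ and $-(k^2-1)/2$.

It follows from (6) that the substitution $\psi=(\varepsilon\theta)^{-1/2}x^{-k/2}\phi$ turns $H^D_\varepsilon$ into $x^{-2}(\mathcal A+\mathcal R)$, where
$$\mathcal A=(x/\varepsilon)^2T-\mathcal B^2-\nu^2,\qquad\mathcal B=X\pm G,\qquad\mathcal R=\sum_{i+j\le2}c_{ij}(x,w,u)X^iG^j.$$
The coefficients $c_{ij}$ are smooth and vanish at the origin.

*Step 2: a class of amplitudes.* Let $\mathcal S^\alpha$ be the space of sequences $\phi_\varepsilon(x,\zeta,n)$, $0<x\le1$, whose Fourier transforms in $\zeta$ are smooth, vanish for $\eta\notin\operatorname{supp}\widehat A_+$, and satisfy the following:

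- $|X^i\partial_\eta^j\partial_n^l\widehat\phi_\varepsilon|\le C_{ijl\Lambda}\,x^\alpha(1+Z)^{-\Lambda}$ for all $i,j,l,\Lambda$, uniformly in $\varepsilon$;
- $\widehat\phi_\varepsilon$ converges pointwise to $\varphi(n)$ times a function of $(x,\eta)$.

By the first condition, the convergence is locally smooth. The fields $X$ and $G$ preserve $\mathcal S^\alpha$. Fix $0<\delta<\min(1,k-1)$. Multiplication by any of
$$x,\qquad w=x^{k-1}(\zeta+c\log x),\qquad u=x^{k-1}nZ,\qquad\varepsilon/x=x^{k-1}Z \tag{11}$$
maps $\mathcal S^\alpha$ into $\mathcal S^{\alpha+\delta}$.

Let $\Pi$ be the projection onto $\varphi$ in $L^2(dn)$, and let $T^{-1}$ be the Dirichlet inverse of $T$ on $\varphi^\perp$. Both $\Pi$ and $T^{-1}(1-\Pi)$ preserve $\mathcal S^\alpha$. Since $\varphi$ is even, $-\Pi(\mathcal B^2+\nu^2)\Pi$ acts on the Fourier side as
$$\mathcal M=-X^2-\nu^2+\gamma^2Z^2\eta^2.$$
Its kernel is spanned by the Bessel functions $K_{i\beta}(z)$ and $I_{i\beta}(z)$, where $z=\gamma|\eta|Z/k$.

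*Step 3: inverting $\mathcal A$.* Let $v\in\mathcal S^\alpha$ with $\alpha>0$. Writing $z'$ for the value of $z$ at $x'$, set
$$k\,\widehat\phi^{\,\flat}=I_{i\beta}(z)\int_0^xK_{i\beta}(z')\,\Pi\widehat v\,\frac{dx'}{x'}-K_{i\beta}(z)\int_{\varepsilon^{1/k}}^xI_{i\beta}(z')\,\Pi\widehat v\,\frac{dx'}{x'}.$$
Then $\mathcal M\widehat\phi^{\,\flat}=\Pi\widehat v$. We check that $\phi^\flat\in\mathcal S^\alpha$.

For $Z\le1$ all the Bessel functions involved are bounded, so both terms are $O(x^\alpha)$. For $Z\ge1$ both kernels are $O(e^{-|z-z'|})$, the variable $z'$ is bounded below, and $x'=x(z/z')^{1/k}$. This gives the bound $O(x^\alpha Z^{-\Lambda})$ for every $\Lambda$. Derivatives cost only powers of $1+z$ and $1+z'$. Finally, the limit as $\varepsilon\to0$ exists by dominated convergence, because $\varepsilon^{i\beta}$ converges.

Now put
$$\phi=\phi^\flat+(\varepsilon/x)^2\,T^{-1}(1-\Pi)\big(v+\mathcal B^2\phi^\flat\big). \tag{12}$$
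This element of $\mathcal S^\alpha$ vanishes at $n=\pm1$, and
$$\mathcal A\phi-v=-(\mathcal B^2+\nu^2)(\phi-\phi^\flat)\in\mathcal S^{\alpha+\delta}.$$

*Step 4: iteration.* Let $\widehat\phi_0=\varphi(n)\,h(\eta)K_{i\beta}(z)$, with $h$ smooth and supported in $\operatorname{supp}\widehat A_+$. Then $\phi_0\in\mathcal S^0$. Recall that
$$K_{i\beta}(z)=\tfrac12\Gamma(i\beta)(z/2)^{-i\beta}+\tfrac12\Gamma(-i\beta)(z/2)^{i\beta}+O(z^2)\qquad\text{as }z\to0.$$
By (5) and the definition of $\vartheta_p(\varepsilon)$, we can choose $h$ so that $\phi_0$ converges to $\varphi(n)(A_+x^{i\nu}+A_-x^{-i\nu})$.

Fix an integer $l\ge2/\delta$, and obtain $\mathcal R_l$ from $\mathcal R$ by replacing each $c_{ij}$ with its Taylor polynomial of degree $l$. By (11), $\mathcal R_l$ maps $\mathcal S^\alpha$ into $\mathcal S^{\alpha+\delta}$.

Start from (12) with $\phi^\flat=\phi_0$ and $v=0$. The error under $\mathcal A+\mathcal R_l$ lies in $\mathcal S^\delta$, and each application of Step 3 improves its order by $\delta$. After finitely many steps we have $\phi\in\mathcal S^0$, vanishing at $n=\pm1$, such that
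$$\phi-\phi_0\in\mathcal S^\delta,\qquad(\mathcal A+\mathcal R_l)\phi\in\mathcal S^2. \tag{13}$$

*Step 5: cutoff.* Let $\chi=\chi(x,w,\varepsilon/x)$ be a smooth function equal to $1$ near the origin of $\mathbb R^3$, with small support. Define $\psi_\varepsilon=(\varepsilon\theta)^{-1/2}x^{-k/2}\chi\phi$. By Lemma 6 it is supported over a compact subset of $S_\varepsilon$. It is smooth and vanishes at $r=\pm\varepsilon$, so its extension by zero belongs to the domain of $H^D_\varepsilon$.

Since $\chi$ commutes with $T$, the operator $(\mathcal A+\mathcal R)\chi-\chi(\mathcal A+\mathcal R_l)$ is a polynomial in $X$ and $G$. Its coefficients are smooth in $(x,w,u,\varepsilon/x)$, and are bounded by
$$C(x+|w|+\varepsilon/x)^l\le Cx^2\langle\zeta\rangle^l(1+Z)^l.$$
With (13), this shows that $\chi\phi$ and $x^{-2}(\mathcal A+\mathcal R)\chi\phi$ are $O(\langle\zeta\rangle^{-1})$, uniformly in $\varepsilon$. Each converges pointwise to $\varphi(n)$ times a function of $(x,\zeta)$. On the support of $\chi$ we have $x^{-k}\mu\le C\,dx\,d\zeta$. Dominated convergence gives $\psi_\varepsilon\to f$ and $H_\varepsilon^D\psi_\varepsilon\to\tilde f$ for some $f,\tilde f\in L^2(S,\mu)$.

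By the symmetry of $H^D_\varepsilon$ and Proposition 5, $\langle\tilde f,f_0\rangle=\langle f,Lf_0\rangle$ for all $f_0\in\mathcal C_0^\infty(S^*)$. So $f\in D_{\max}$ and $\tilde f=Lf$. By (13), the boundary data of $f$ are $A_\pm$. ∎

### 4.3 Dirichlet walls: the global dynamics

*Proof of Theorem 2.* Fix $\vartheta$. For each node choose a sequence as in Proposition 12 with $\vartheta_p(\varepsilon)\to\vartheta_p$. Let $L_0$ be the restriction of $L$ to the span of $\mathcal C_0^\infty(S^*)$ and of the functions given by that proposition. Then $L_0\subset L_\vartheta$.

An element $h$ of the domain of $L_0^*$ lies in $D_{\max}$. By (9), on each fan the distribution $\widehat A_+^h-\bar\vartheta_p|\eta|^{-2i\beta}\widehat A_-^h$ annihilates $\mathcal C_0^\infty(\mathbb R\setminus\{0\})$. So $h$ satisfies (5). With Corollary 10 we obtain
$$L_\vartheta\subset L_\vartheta^*\subset L_0^*\subset L_\vartheta.$$
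Hence $L_\vartheta$ is self-adjoint and is the closure of $L_0$. This also proves the statement about surfaces without nodes.

Now let $\varepsilon_j\to0$ with $\vartheta(\varepsilon_j)\to\vartheta$. Every subsequence has a further subsequence that can be used in Proposition 12 at all nodes at once. Propositions 5 and 12 and Theorem 11 then give
$$e^{-itH^D_{\varepsilon_j}}J_{\varepsilon_j}f\to e^{-itL_\vartheta}f\qquad\text{uniformly for }|t|\le t_0. \tag{14}$$

By compactness of the set of phases, it remains to show that $e^{-itL_{\vartheta(\varepsilon_j)}}f$ has the same limit. Linear flows on a torus are recurrent, so each $\vartheta(\varepsilon_j)$ is a limit point of $\vartheta(\varepsilon)$ as $\varepsilon\to0$. By (14) we can choose $\varepsilon_j'\le1/j$ such that $|\vartheta(\varepsilon_j')-\vartheta(\varepsilon_j)|\le1/j$ and
$$\sup_{|t|\le t_0}\big\|J^*_{\varepsilon'_j}e^{-itH^D_{\varepsilon'_j}}J_{\varepsilon'_j}f-e^{-itL_{\vartheta(\varepsilon_j)}}f\big\|\le1/j.$$
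Applying (14) to the sequence $\varepsilon'_j$ concludes the proof. ∎

*Proof of Corollary 3.* 1. Let $I\subset\mathbb R$ label the leaves of a fan that lie in $U$. The function $1_U$ preserves the domain of $L_\vartheta$ and multiplies boundary data by $1_I$. The data $A_+$ of Proposition 12 are dense in $L^2(\mathbb R)$, so $1_I$ commutes with the Fourier multiplier $|\eta|^{2i\beta}$. Off the diagonal, the kernel of this multiplier is a non-zero multiple of $|\zeta-\zeta'|^{-1-2i\beta}$. It must vanish almost everywhere on $I\times(\mathbb R\setminus I)$, so one of these two sets is null.

2. Suppose that the weak limits exist for all $t$. Then $J_\varepsilon^*(H^D_\varepsilon\mp i)^{-1}J_\varepsilon$ converge weakly to operators $R_\pm$ with $R_+^*=R_-$. Every $f$ given by Proposition 12, along any sequence, satisfies $R_\pm(L\mp i)f=f$. For two such functions,
$$\langle(L-i)f,h\rangle=\langle(L-i)f,R_-(L+i)h\rangle=\langle f,(L+i)h\rangle,$$
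so $\langle Lf,h\rangle=\langle f,Lh\rangle$. Choose $f$ and $h$ with the same $A_+\ne0$ and with different phases $\vartheta_p,\vartheta_p'$. Then the right-hand side of (9) is $2i\nu(1-\vartheta_p\overline{\vartheta'_p})\|A_+\|^2\neq0$, a contradiction. ∎

## Appendix A. Conservation of the flux at a node

The notation in this appendix is independent of the rest of the paper.

**Theorem 13.** *Let $0<\sigma<\sigma'$ and $0<m<3/2$. Let $\Phi$ be a smooth real function such that $\zeta\Phi'+\sigma'\to0$ as $|\zeta|\to\infty$, together with all its $\zeta\partial_\zeta$-derivatives. Suppose that*
$$\langle\zeta\rangle^{-m}A\in L^2,\qquad\langle\zeta\rangle^m(B-e^{i\Phi}A)\in L^2,\qquad\widehat B=|\eta|^{i\sigma}\widehat A\ \text{ on }\mathbb R\setminus\{0\}.$$
*Then $\int_{\mathbb R}(|B|^2-|A|^2)\,d\zeta=0$.*

The integrand is in $L^1$ by the first two conditions. The two relations between $A$ and $B$ shift the generator of dilations by different amounts, $\sigma$ and $\sigma'$. We exploit this through a positive commutator, in the spirit of Mourre [19], and then treat the low frequencies by a blow-up argument. We use the standard pseudodifferential calculus [21], and write $\|\cdot\|_s$ for the norm of $H^s(\mathbb R;\mathbb C^2)$.

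### A.1 Logarithmic coordinates

Put $\delta=\sigma'-\sigma$, $\rho(\xi)=1+e^{m\xi}$, and
$$a(\xi)=e^{\xi/2}\big(A(e^\xi),A(-e^\xi)\big),\qquad b(\xi)=e^{\xi/2+i\sigma\xi}\big(B(e^\xi),B(-e^\xi)\big).$$
We are free to modify $\Phi$ on a bounded set. Therefore
$$b=e^{i\Psi}a+r,\qquad a\in\rho L^2,\qquad r\in\rho^{-1}L^2, \tag{15}$$
where $\Psi(\xi)$ is a smooth real diagonal matrix with bounded derivatives of all positive orders, $\Psi'\le-\delta/2$ everywhere, and $\Psi'\to-\delta$ at $+\infty$.

We write $p$ both for $-i\partial_\xi$ and for the Fourier variable. If $A\in L^2$ and $B=|\partial_\zeta|^{i\sigma}A$, the formulas for the Fourier transform of powers give $b=M(p)a$. The matrix $M(p)$ has eigenvectors $(1,\pm1)$ and eigenvalues
$$2^{i\sigma}\,\frac{\Gamma(c+\frac{ip}2)\,\Gamma(c-\frac{i(p-\sigma)}2)}{\Gamma(c-\frac{ip}2)\,\Gamma(c+\frac{i(p-\sigma)}2)},\qquad c=\tfrac14,\ \tfrac34.$$
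It is unitary for real $p$. In the strip $\Sigma=\{-\frac32<\operatorname{Im}p<\frac12\}$, the only pole of $M$ is the simple pole $\sigma-i/2$, and the only pole of $M^{-1}$ is $-i/2$. Stirling's formula gives
$$M^{-1}M'=i\sigma/p+O(p^{-2})\qquad\text{as }p\to\infty\text{ in }\Sigma. \tag{16}$$
Set
$$G_1(p)=\frac{p-\sigma+i/2}{p-\sigma-i/2},\qquad G_2=G_1M.$$
These functions are holomorphic in $\Sigma$, unitary on $\mathbb R$, and symbols of order zero on closed substrips. In particular they act boundedly on $\rho L^2=L^2+e^{m\xi}L^2$. We claim that
$$G_1(p)\,b=G_2(p)\,a. \tag{17}$$

Indeed, let $B_R=|\partial_\zeta|^{i\sigma}(1_{|\zeta|<R}A)$. For a Schwartz function $\phi$ one has $|\partial_\zeta|^{i\sigma}\phi'=O(\langle\zeta\rangle^{-2})$. As $m<3/2$, the derivatives $B_R'$ converge to a tempered distribution $T$. The Fourier transform of $B'-T$ is supported at the origin, so $B'-T$ is a polynomial. On $\phi(\cdot/\lambda)$, both $B'$ and $T$ are $O(\lambda^{m-1/2})=o(\lambda)$ as $\lambda\to\infty$. Hence $B'=T$.

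After multiplication by $\zeta$, this identity reads $(p-\sigma-i/2)(G_1b-G_2a)=0$. Since $e^{i\sigma\xi-\xi/2}\notin\rho L^2$, we obtain (17).

### A.2 The commutator estimate

Fix $h_0\in(m,3/2)$ and a smooth function $0<h\le h_0$, equal to $\xi^{-2}$ near $-\infty$ and to $h_0$ on $[0,\infty)$. Let $w(\xi)=\exp(-\int_{-\infty}^\xi h)$. For $\lambda\ge0$ let $h_\lambda=h(\cdot-\lambda)$, $w_\lambda=w(\cdot-\lambda)$, and
$$u_\lambda=w_\lambda a,\qquad v_\lambda=h_\lambda^{1/2}u_\lambda,\qquad n(\lambda)=\|v_\lambda\|_{-3/4}.$$
Both functions are in $L^2$, and $n(\lambda)\le Ce^{m\lambda}$.

**Lemma 14.** *There are constants $C,P_0$ and a bounded function $\epsilon(P)$, tending to $0$ as $P\to\infty$, such that for all $\lambda\ge0$ and $P\ge P_0$*
$$\frac1P\int_{|p|<P}|\widehat u_\lambda|^2\,dp+\int\frac{|\widehat v_\lambda|^2}{\sqrt{p^2+P^2}}\,dp\le\epsilon(P)+CP^{-1/2}n(\lambda)^2. \tag{18}$$
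*Moreover,*
$$\Big|\int w_\lambda^2\big(|b|^2-|a|^2\big)\,d\xi\Big|\le C\|v_\lambda\|_{-1/2}^2+C\|h_\lambda^{1/2}r\|_0^2. \tag{19}$$

*Proof.* Let $G$ be $G_1$ or $G_2$. Its convolution kernel is smooth away from zero. With all its derivatives, it is $O(e^{-ct})$ as $t\to+\infty$ for every $c<1/2$, and $O(e^{ct})$ as $t\to-\infty$ for every $c<3/2$. Conjugation by $w$ multiplies this kernel by
$$\frac{w(\xi)}{w(\xi-t)}=1-t\,h(\xi)+t^2h(\xi)\,O\big(\langle t\rangle^C\max(1,e^{-h_0t})\big),$$
and the last factor obeys bounds of the same form after differentiation. Hence
$$wG(p)w^{-1}=G(p)-ihG'(p)+h\operatorname{Op}(S^{-2}).$$

By (16), $G_j^*G_j'=i\sigma_j/p+O(p^{-2})$, with $\sigma_1=0$ and $\sigma_2=\sigma$. The function $h$ is a temperate weight. So, for a real symbol $g(p)$ of order zero and $f\in\rho L^2$, the calculus gives
$$\langle g\,w_\lambda G_jf,w_\lambda G_jf\rangle=\langle g\,w_\lambda f,w_\lambda f\rangle+2\sigma_j\Big\langle\frac{pg}{1+p^2}f_\lambda,f_\lambda\Big\rangle+O\big(|g|\,\|f_\lambda\|^2_{-3/4}\big). \tag{20}$$
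Here $f_\lambda=h_\lambda^{1/2}w_\lambda f$, and $|g|$ is a seminorm of $g$ in the class $S^{1/2}$. The constants do not depend on $\lambda$, by translation invariance.

We insert (20) in the two sides of (17). With $g=1$, and using (15), we get (19).

Next take $g=g_P=p/\sqrt{p^2+P^2}$, for which $|g_P|=O(P^{-1/2})$. We get
$$\langle g_Pu_\lambda,u_\lambda\rangle-\langle g_Pw_\lambda b,w_\lambda b\rangle+2\sigma\big\langle(p^2+P^2)^{-1/2}v_\lambda,v_\lambda\big\rangle\le CP^{-1/2}\big(1+n(\lambda)^2\big).$$
By (15), replacing $w_\lambda b$ with $e^{i\Psi}u_\lambda$ costs at most $C\|\rho\,g_P(p)w_\lambda r\|_0$. This tends to zero as $P\to\infty$, uniformly in $\lambda$. Indeed, the family $w_\lambda r$ is relatively compact in $\rho^{-1}L^2$. On that space $g_P(p)\to0$ strongly, because $g_P\to0$ boundedly in the strip $0\le\operatorname{Im}p\le m$.

Finally, $g_P(p)=g_1(p/P)$ and $g_1'=\langle\cdot\rangle^{-3}$. The semiclassical commutator expansion gives, in operator norm,
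$$\langle p/P\rangle^{3/2}\big(g_P-e^{-i\Psi}g_Pe^{i\Psi}\big)\langle p/P\rangle^{3/2}=-P^{-1}\Psi'+O(P^{-2}).$$
For large $P$ this operator is at least $\delta/(4P)$, and (18) follows. ∎

### A.3 The limit equation

**Lemma 15.** *Let $U$ be a constant unitary matrix. Suppose that $wa_\infty\in H^{-1/3}$ and $\mathcal Ta_\infty=0$, where $\mathcal T=G_2(p)-G_1(p)Ue^{-i\delta\xi}$. Then $a_\infty=0$.*

*Proof.* Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$a_+=\chi a_\infty\in e^{h_0\xi}H^{-1/3},\qquad a_-=(\chi-1)a_\infty\in H^{-1/3}.$$
Then $\mathcal Ta_+=\mathcal Ta_-=f$, where $f=[\mathcal T,\chi]a_\infty$. The commutator has order $-1$. By the kernel bounds above, $e^{c\xi}f\in H^{2/3}$ for all $c\in(-\frac32,\frac12)$. So $\widehat f$ is holomorphic in $\Sigma$. By the mean value and Cauchy–Schwarz inequalities, the series $\sum_{j\in\mathbb Z}|\widehat f(p+j\delta)|$ converges locally uniformly, and is bounded, in the strip $\Sigma_0=\{-h_0\le\operatorname{Im}p\le0\}$.

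Define $F$ on $\partial\Sigma_0$ as $\widehat a_+$ on the lower line and $\widehat a_-$ on the real line. Almost everywhere on both lines,
$$F(p)=M(p)^{-1}UF(p+\delta)+G_2(p)^{-1}\widehat f(p), \tag{21}$$
or equivalently
$$F(p)=U^{-1}M(p-\delta)F(p-\delta)-U^{-1}G_1(p-\delta)^{-1}\widehat f(p-\delta). \tag{22}$$

Integrating (16) from the real axis, we see that the eigenvalues of $M(p-ic)$ have modulus $\exp(\sigma c/p+O(p^{-2}))$ for real $p\to\pm\infty$. Given the position of the poles, the following holds in $\Sigma_0$:

- for $\operatorname{Re}p\ge\sigma/3$, we have $\|M^{-1}\|\le1+C\langle p\rangle^{-2}$, and $G_2^{-1}$ is bounded;
- for $\operatorname{Re}p\le2\sigma/3$, we have $\|M\|\le1+C\langle p\rangle^{-2}$, and $G_1^{-1}$ is bounded.

Iterate (21) in the first region and (22) in the second. The matrix products are uniformly bounded. So the terms containing $\widehat f$ form series that define bounded functions, holomorphic in the two half-strips and continuous up to the boundary.

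For almost every $p\in\partial\Sigma_0$ we have $\sum_j\langle j\rangle^{-2/3}|F(p+j\delta)|^2<\infty$. Hence the remainders of both iterations tend to zero along a subsequence, and both series agree with $F$ on the boundary lines. They therefore agree with each other on the overlap.

Thus $F$ extends to a bounded holomorphic function on the strip. Pairing with a test function and shifting the contour gives $a_+=a_-$, that is, $a_\infty=0$. ∎

### A.4 Proof of Theorem 13

Summing over dyadic frequency ranges in (18) gives
$$\|u_\lambda\|_{-3/4}+\|v_\lambda\|_{-1/2}\le C(1+n(\lambda)). \tag{23}$$

We first show that $n(\lambda)$ does not tend to infinity. Suppose that it does. Fix $m'\in(m,h_0)$, and let $\lambda_j$ maximize $n(\lambda)e^{-m'\lambda}$ on $[j,\infty)$. Set
$$a_j=a(\cdot+\lambda_j)/n(\lambda_j),\qquad\tilde v_j=h^{1/2}wa_j,$$
so that $\|\tilde v_j\|_{-3/4}=1$. By (23), $wa_j$ is bounded in $H^{-3/4}$ and $\tilde v_j$ is bounded in $H^{-1/2}$.

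The tails of $\tilde v_j$, cut off smoothly, are uniformly small in $H^{-3/4}$. The part in $\xi\le-R$ has norm $O(1/R)$, because $h^{1/2}=1/|\xi|$ there. By the choice of $\lambda_j$, the part in $\xi\ge R$ has norm at most
$$Ce^{-h_0R}\,n(\lambda_j+R)/n(\lambda_j)\le Ce^{(m'-h_0)R}.$$
By Rellich's theorem, a subsequence of $\tilde v_j$ converges strongly in $H^{-3/4}$. Along a further subsequence, $wa_j\rightharpoonup wa_\infty$ with $a_\infty\neq0$, and $e^{i\Psi(\xi+\lambda_j)}\to Ue^{-i\delta\xi}$ locally smoothly, for a constant unitary $U$.

Passing to the limit in (15) and (17), we get $\mathcal Ta_\infty=0$. Dividing (18) by $n(\lambda_j)^2$, we get
$$\int_{|p|<P}|\widehat{wa_\infty}|^2\,dp\le CP^{1/2}\qquad\text{for }P\ge P_0.$$
So $wa_\infty\in H^{-1/3}$, and Lemma 15 gives $a_\infty=0$, a contradiction.

Hence $n(\lambda)$ is bounded along a sequence tending to infinity. By (23), $a\in H^{-3/4}$. The functions $h_\lambda^{1/2}w_\lambda$ have uniformly bounded derivatives and tend to zero locally smoothly, so $n(\lambda)\to0$ as $\lambda\to\infty$. Now (18) gives
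$$\|v_\lambda\|_{-1/2}^2\le C\epsilon(P)+C_P\,n(\lambda)^2\qquad\text{for every }P\ge P_0,$$
so $\|v_\lambda\|_{-1/2}\to0$. Letting $\lambda\to\infty$ in (19), we conclude by dominated convergence that $\int(|b|^2-|a|^2)\,d\xi=0$. This integral equals $\int(|B|^2-|A|^2)\,d\zeta$. ∎
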